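# Error Bounds for Dispersive Shock Waves of the Granular Chain Beyond the KdV Time Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A velocity shock of size $c$ in a precompressed granular chain produces a dispersive shock wave (DSW), whose KdV and Toda approximations have been tested numerically. The available error estimates for such approximations stop at times of order $c^{-3/2}\log(1/c)$. We prove three results beyond that scale. First, at fixed small $c$ and for all later times, the chain differs from the classical shock by an energy of exact order $c^3t$, and the mean strain behind the front is $2c-c^2+O(c^3)$. Second, the Toda lattice reproduces the core of the DSW, with no fitted phase, on polynomially longer times than before. This holds pointwise for a smooth step, and after averaging over a vanishing fraction of a wavelength for the velocity shock. Third, up to times of order $c^{-5/3}$ the trailing edge mean is $2c-c^2+2c^3+O(c^{13/4})$, which exceeds the Toda prediction by $\frac43c^3$ to leading order.

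## I. Introduction

A chain of elastic beads in Hertzian contact is a basic experimental example of a nonlinear lattice [1]. When one end is driven at constant speed, the compression front opens into an expanding train of oscillations, known as a dispersive shock wave (DSW). Such waves are usually described by Whitham modulation theory [2,3].

Chong, Geisler, Kevrekidis and Biondini [4] approximated the granular DSW by those of the Korteweg–de Vries (KdV) equation and the Toda lattice. For a shock of size $c$, both predict a core between the speeds $1-c$ and about $1+2c/3$, with wavelength of order $c^{-1/2}$. The predicted mean strains behind the core are $2c$ and $2\log(1+c)$. After a phase was fitted, simulations agreed well with these approximations, and the observed mean lay between the two predictions. Later studies sharpened the edge predictions with continuum models and DSW fitting [5–7]. These descriptions are formal.

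The KdV approximation of Fermi–Pasta–Ulam–Tsingou (FPUT) lattices is a theorem on times of order $c^{-3/2}$ [8]. This range has been extended by a logarithmic factor [9], including for rough data [10,11] and, with modified KdV, for kink-like data [12]. By Whitham theory, a DSW has only logarithmically many crests on such times. For the limit $t\to\infty$ at fixed $c$, there are numerical Riemann solvers [13] and a proof that the classical shock is not the macroscopic limit if the strains stay bounded [14]. We know of no error estimate in that limit.

Here we give estimates valid for all times (Theorem 1), compare the granular and Toda profiles on polynomially long times (Theorem 2), and determine the trailing edge mean to third order (Theorem 3). The first result uses the relative entropy method of Dafermos and DiPerna [15]. The other two use an almost conserved Toda integral, an idea also found in [16,17]. The usual exponential loss in Theorem 2 is avoided through a convexity property of the Toda flow.

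Section II fixes the model. Section III treats all times, and Section IV makes the comparison with the Toda lattice. Section V discusses what remains open.

## II. Model Equations for the Granular Chain

We use the normalization of [4]. The velocities $v_n=\dot u_n$ and strains $y_n=u_n-u_{n+1}$ satisfy

$$\dot y_n=v_n-v_{n+1},\qquad \dot v_n=\sigma_{n-1}-\sigma_n,\qquad \sigma_n=F(y_n),\tag{1}$$

where $F$ is one of the two force laws

$$F_{\rm gr}(y)=\frac{[1+2y]_+^{3/2}-1}{3}=y+\frac{y^2}2-\frac{y^3}6+\cdots,\qquad F_{\rm Toda}(y)=e^y-1 .$$

Set $V(y)=\int_0^yF$ and $N(y)=F(y)-y\ge0$. Statements apply to both laws unless one is specified.

The velocity shock of [4] is $u_n(0)=0$, $\dot u_n(0)=-2c\,\mathrm{sign}(n)$. After adding $U=2c$ to all velocities, the solution satisfies $y_{-1-n}=y_n$ and $v_{-n}=2U-v_n$. Bead $0$ is thus a piston with $v_0=U$. We always impose this symmetry, so a state is $z=((y_n)_{n\ge0},(v_n)_{n\ge1})$ and $u_n=\sum_{j\ge n}y_j$.

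Fix a smooth nonincreasing $\phi$ with $\phi=1$ on $(-\infty,0]$ and $\phi=0$ on $[1,\infty)$. We consider two initial states:

- the *velocity shock*, $z=0$;
- the *smooth step*, $y_n=v_n=U\phi(c^{1/2}n)$, whose width scales like that of the smoothed step in [4].

The energy $E=\sum_{n\ge1}v_n^2/2+\sum_{n\ge0}V(y_n)$ and momentum $M=\sum_{n\ge1}v_n$ obey $\dot E=U\sigma_0$ and $\dot M=\sigma_0$. Since $F\le C(1+V)$, solutions are global in the space $X$ of states with $\sum(1+n)(|y_n|+|v_n|)<\infty$.

Write $f(y|b)=f(y)-f(b)-f'(b)(y-b)$. For $0\le b\le1$, $0<\kappa\le1$ and all real $y$,

$$0\le F(y|b)\le3V(y|b),\qquad |y-b|\le\kappa+CV(y|b)/\kappa .\tag{2}$$

For Toda, $F(y|b)=V(y|b)$. For the granular chain, let $f=F+\frac13$ and $G(f)=(3f)^{5/3}/15$. Then $V(y|b)-\frac{1+2b}3F(y|b)=G(f(y)|f(b))\ge0$. The last inequality in (2) holds because $V(\cdot|b)$ is convex and comparable to $(y-b)^2$ near $b$.

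The classical (Rankine–Hugoniot) shock has strain $\bar y>0$, force $P$, speed $s$ and dissipation rate $D$ given by

$$\bar yF(\bar y)=U^2,\qquad P=F(\bar y),\qquad s=P/U=U/\bar y,\qquad D=s\big(U^2/2-V(\bar y)\big).$$

For small $c$ we have $\bar y=2c-c^2+O(c^3)$, $P=2c+c^2+O(c^3)$ and $D=\frac23c^3+O(c^4)$. Put $V^*=P\bar y-V(\bar y)$, so that $V(y|\bar y)=V(y)-Py+V^*$. Taking $\kappa$ in (2) to be a large multiple of $c$ shows that, for small $c$,

$$V(y)+c^2\asymp V(y|\bar y)+c^2 .\tag{3}$$

Let $(y_n^s,v_n^s)$ equal $(\bar y,U)$ for $n\le st$ and $(0,0)$ otherwise. The energy relative to the classical shock is

$$R(t)=\sum_{n\ge0}\Big[\tfrac12(v_n-v_n^s)^2+V(y_n|y_n^s)\Big].$$

Extend $y$ and $\sigma$ to the real line as constants on each $[n,n+1)$, and extend $u$ and $v$ by linear interpolation. With $\Lambda(x)=(1-|x|)_+$, define

$$W(x,t)=\int_x^\infty u\,dx',\qquad\text{so that}\qquad W_{xx}=y,\quad W_{xt}=-v,\quad W_{tt}=\Lambda*\sigma .\tag{4}$$

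The last identity is exact, by (1). For $\Lambda_h(x)=h^{-1}\Lambda(x/h)$, the local average of the strain is

$$(\Lambda_h*y)(x)=h^{-2}\big[W(x+h)-2W(x)+W(x-h)\big].\tag{5}$$

Given a final time $T\ge c^{-3/2}$, we use the scales

$$\tau=c^{3/2}T\ge1,\qquad \ell=cT,\qquad \rho=c^3T .$$

Here $\tau$ is the KdV time and $\ell$ is the expected width of the core. The letter $K$ denotes an arbitrary fixed constant. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $K$ and on fixed cutoff functions, but never on $c$ or $T$. Unless stated otherwise, $c\le c_0$ with $c_0$ small.

## III. Long-Time Description of the Granular Chain

We begin with estimates that use only the conservation laws and (2). They allow large strains and loss of contact.

### A. Energy and displacement estimates

**Lemma 1.** *If $R(r)\lesssim\rho$ at some $r\in[0,T]$, then $R(t)\lesssim\rho$ for $r\le t\le T$.*

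*Proof.* Let $\chi(x,t)=\phi((x-t-1)/\ell)$ and $\mu=\partial_t\chi=-\partial_x\chi$. With subscripts denoting the value of $x$, set

$$R_\chi=E+\sum_{n\ge1}\chi_n\big(\tfrac12U^2-Uv_n\big)+\sum_{n\ge0}\chi_{n+1/2}(V^*-Py_n).$$

Each term of $R_\chi$ is a convex combination of the energies relative to $(\bar y,U)$ and to $(0,0)$. The weights differ from those in $R$ on $O(\ell)$ sites, and $c^2\ell=\rho$. Hence $R_\chi+\rho\asymp R+\rho$ by (3).

Differentiate and sum by parts. The boundary terms $U\sigma_0$ cancel. Centered differences of $\chi$ equal $-\mu+O(\ell^{-3})$, lattice sums of $\mu$ equal $1+O(\ell^{-2})$, and $\ell^{-2}\le c$. Thus

$$\dot R_\chi=\big(\tfrac12U^2+V^*-PU\big)+(P-U)\sum\mu_nv_n+\sum\mu_{n+1/2}(U\sigma_n-Py_n)+O(c^3)+O(c^2/\ell){\sum}'(|v_n|+|\sigma_n|),$$

where $\sum'$ runs over the $O(\ell)$ sites near the support of $\mu$. The first bracket is $O(c^3)$, $P-U=O(c^2)$, and $U\sigma-Py=UN(y)+O(c^2)y$. Using (2) with $\kappa=c$, and then (3), we obtain

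$$\dot R_\chi\lesssim c^3+\frac c\ell{\sum}'\big(v_n^2+V(y_n)\big)\lesssim c^3+\frac{R_\chi}T .$$

Gronwall's inequality on an interval of length at most $T$ finishes the proof. ∎

Both initial states have $R(0)\lesssim c^{3/2}\le\rho$. By (2) and (3), the conclusion of Lemma 1 gives, for every interval $I$ of length at most $K\ell$,

$$\int_{x\ge t-K\ell}V(y)\lesssim\rho,\qquad \int_{|x|\le t+K\ell}V(y|\bar y)\lesssim\rho,\qquad \int_I(|y|+|v|+|\sigma|)\lesssim c^2T .\tag{6}$$

Let $\omega$ be a standard even mollifier supported in $[-\ell,\ell]$. Write $W^\omega=\omega*W$ and $\tilde\omega=\Lambda*\omega-\omega$. By (4),

$$(\partial_t^2-\partial_x^2)W^\omega=\omega*N(y)+\tilde\omega*\sigma .\tag{7}$$

The kernel $\tilde\omega$ is $O(\ell^{-3})$ and has mean zero. For any interval $J$, the function $\tilde\omega*1_J$ is therefore $O(\ell^{-2})$ and is supported within $\ell+1$ of the endpoints of $J$. So (6) yields

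$$\Big|\int_J\tilde\omega*\sigma\Big|\lesssim\ell^{-2}c^2T=T^{-1}\le\rho,\qquad |\tilde\omega*\sigma|\lesssim\rho/\ell .\tag{8}$$

**Lemma 2.** *Under the hypothesis of Lemma 1, let $W^0$ solve $W^0_{tt}=W^0_{xx}$ with the Cauchy data of $W^\omega$ at time $r$. For $r\le t\le T$ and $x\ge t-K\ell$,*

$$|W-W^0|+\ell\,|\partial_x(W-W^0)|+\ell\,|\partial_t(W-W^0)|\lesssim c^3T^2 .$$

*Proof.* The backward characteristic triangle of $(x,t)$ lies in $x'\ge t'-K\ell$. By (2), (6) and (8), the right side of (7) is $O(\rho/\ell)$ there, and its integral over each horizontal section is $O(\rho)$. D'Alembert's formula gives the estimate for $W^\omega$, since $\rho T=c^3T^2$. By (4) and (6), removing the mollifier changes $W$ by $O(\ell c^2T)$ and its first derivatives by $O(c^2T)$. ∎

For our two initial states, the data of $W^0$ at $r=0$ vanish for $x>2\ell+2$. On $x\ge-K\ell$ they are $O(c\ell^2)$, with first derivatives $O(c\ell)$. Consequently

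$$|W|\lesssim c^3T^2,\qquad |W_x|+|W_t|\lesssim c^2T\qquad(0\le t\le T,\ x\ge t-K\ell).\tag{9}$$

### B. Comparison of classical shocks and granular DSWs

Let $W^s=\frac{\bar y}2(st-x)_+^2$, and define the mean force on the piston by $\bar P(T)=\frac2{T^2}\int_0^T(T-t)\sigma_0\,dt$.

**Theorem 1.** *Consider the velocity shock.*

*(a) For $c\le c_0$ and every $T\ge c^{-3/2}$,*

$$\big(\tfrac23-Cc-C\tau^{-1/4}\big)c^3T\le R(T)\le Cc^3T,\qquad \sup_{x\ge0,\;t\le T}|W-W^s|\le Cc^3T^2 .$$

*(b) For the granular chain with $c\ge c_0$ and every $T\ge1/s$, we have $R(T)\le CDT$ and $\bar P(T)\asymp P\asymp c^{6/5}$.*

By (4) and $W_x(0,T)=-UT$, part (a) gives, for all $T\ge c^{-3/2}$,

$$\frac2{T^2}\int_0^T(T-x)\,y(x,T)\,dx=2c-c^2+O(c^3),\qquad \bar P(T)=2c+c^2+O(c^3+c/T).$$

The Toda prediction for the mean strain is thus correct to second order at all these times, and the KdV prediction is not. By (5), averages of the strain over half-width $\lambda cT$ are within $O(c/\lambda^2)$ of those of the classical shock. In this sense the core has width $O(cT)$. Part (b) includes the limit of vanishing precompression.

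*Proof of (a).* The upper bound on $R$ is Lemma 1.

*The bound on $W$.* For $x\ge t$ it follows from (9). For $0\le x\le t$, consider $Z=W-\frac{\bar y}2(st-x)^2$, which is even in $x$ because $u_0=Ut$. With $c_-^2=F'(\bar y)=1+O(c)$,

$$(\partial_t^2-c_-^2\partial_x^2)Z^\omega=\omega*F(y|\bar y)+\tilde\omega*\sigma .$$

Integrate over the characteristic parallelogram with vertices $(0,0)$, $(x,t)$ and two points $B_\pm$ on the lines $x'=\pm c_-t'$. By (2), (6) and (8),

$$Z^\omega(x,t)=Z^\omega(B_+)+Z^\omega(B_-)-Z^\omega(0,0)+O(\rho T).$$

The three values on the right are $O(c^3T^2)$ by (9) and evenness. The mollifier is removed as in Lemma 2.

*The lower bound on $R$.* With $j=\lfloor sT\rfloor$, we have exactly

$$R(T)=E-U\sum_{n=1}^jv_n-P(UT-u_{j+1})+\tfrac12jU^2+(j+1)V^* .\tag{10}$$

Insert $E=UM$ and $\sum_{n>j}v_n=W_t(j+1,T)+\frac12v_{j+1}$. This gives

$$R(T)=DT+U\big[(W_t-W_x)(j+1,T)+(s-1)u_{j+1}+\tfrac12v_{j+1}\big]+O(c^2).$$

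By (9), $(s-1)u_{j+1}=O(c^3T)$. By Lemma 1, $|v_{j+1}|\lesssim\rho^{1/2}\le c^2T\tau^{-1/2}$.

For the first term, use (7) with a mollifier of width $\ell'=\tau^{-1/2}\ell\ge1$, and integrate along the right-moving characteristic. Initially $W_t-W_x\ge0$, and $N\ge0$. Therefore

$$(W_t-W_x)^\omega\ge-CT\,\ell'^{-3}c^2T=-Cc^2T\tau^{-1/2}.$$

Removing this mollifier costs at most the integral of $|v|+|y|$ over an interval of length $2\ell'$. By (2) with $\kappa=\min(1,c\tau^{1/4})$, that integral is $O(\kappa\ell'+\rho/\kappa)=O(c^2T(\tau^{-1/4}+c))$. The lower bound follows. ∎

*Proof of (b).* For $c\ge c_0$ we have $s\asymp U^{1/5}$, $D\asymp sU^2$ and $F(\bar y/8)\asymp P=sU$. Let $L=\lceil sT\rceil\le2sT$ and $\alpha=\max_{t\le T}E/L$. Testing the momentum equation with $(1-n/L)_+$ gives

$$\frac{E(t)}U=\sum_{n=1}^L\Big(1-\frac nL\Big)v_n+\frac1L\int_0^t\sum_{n=0}^{L-1}\sigma_n\,dt'.$$

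Since $F\lesssim V^{1/2}+V^{3/5}$, Jensen's inequality yields $\alpha\lesssim U(\alpha^{1/2}+\alpha^{3/5}/s)$. Hence $\alpha\lesssim U^2$, and so $\bar P\lesssim P$.

In (10), only $Pu_{j+1}$ still needs an upper bound. Average the identity $u_{j+1}=u_n+\sum_{j<i<n}y_i$ over $j<n\le j+L$, and use $Py\le V(y)+V^*$. This gives

$$Pu_{j+1}\le PT(2\alpha)^{1/2}+E+LV^*\lesssim sU^2T .$$

Finally, let $\bar\alpha$ be the time average of $E/L$ on $[0,T]$, and let $b=\bar y/8$. Convexity gives $y\le b+V(y)/F(b)$. Averaging $Ut=u_n+\sum_{0\le i<n}y_i$ over $1\le n\le L$ and $0\le t\le T$, we find

$$UT/2\le T(2\bar\alpha)^{1/2}+Lb+L\bar\alpha/F(b).$$

As $Lb\le UT/4$, this forces $\bar\alpha\gtrsim U^2$. Thus $\bar P=2L\bar\alpha/(UT)\gtrsim P$. ∎

## IV. Toda Description of the Granular Chain

Theorem 1 does not resolve individual crests. To do so, we combine Lemma 2 with two consequences of integrability.

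### A. Convexity and an almost conserved quantity

**Lemma 3.** *For the Toda lattice and fixed $x$ and $t\ge r$, the value $W(x,t)$ is a convex function of the state at time $r$.*

The proof is Kingman's log-convexity argument [18] applied to the tau function. Convexity of tau functions in space and time is familiar from Lax–Levermore theory [19]. The exterior power representation below is also used in [20], for the dependence on time.

*Proof.* Take $r=0$. By (4), it suffices to show that $\int_0^t(t-t')e^{y_n(t')}dt'$ is convex in the initial data for each $n$.

First consider a finite chain with free ends. Let $\mathcal L$ be the symmetric tridiagonal matrix with diagonal $v_j(0)$ and off-diagonal entries $e^{y_j(0)/2}$. Let $\Delta_n(t)$ be the principal minor of $e^{t\mathcal L}$ on the indices $j>n$. The classical solution formula [21] states that

$$\log\Delta_n(t)=\sum_{j>n}\big(u_j(t)-u_j(0)\big)=t\sum_{j>n}v_j(0)+\int_0^t(t-t')e^{y_n(t')}dt'.$$

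The minor is a diagonal entry of $e^{t(A+B)}$, where $A+B$ is the action of $\mathcal L$ as a derivation on an exterior power. Because $\mathcal L$ is tridiagonal, we may take $A$ diagonal, with entries that are sums of the $v_j(0)$, while each entry of $B$ is $0$ or some $e^{y_j(0)/2}$.

Now $e^{t(A+B)}=\lim_{p\to\infty}[e^{tA/p}(1+tB/p)]^p$. Each entry of this product is a nonnegative combination of exponentials of linear functions of the data. Its logarithm is convex by Hölder's inequality, and so $\log\Delta_n$ is convex.

For bounded data on $\mathbb Z$, truncate to $|j|\le k$. Isospectrality bounds $v_j$ and $e^{y_j/2}$ uniformly in $k$ and $t$. By Arzelà–Ascoli and the uniqueness of bounded Toda solutions [22, Ch. 12], the truncated solutions converge locally uniformly to the infinite one. Convexity passes to the limit, and the symmetric extension of a piston state is affine in that state. ∎

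From now on we assume

$$c^{-3/2}\le T\le\epsilon c^{-5/3},\qquad\text{that is,}\qquad1\le\tau\le\epsilon c^{-1/6},\tag{11}$$

with $\epsilon>0$ small and fixed. Then $\rho\ll1$. By Lemma 1, all strains and velocities are small, and

$$\|y-U\chi\|_2^2+\|v-U\chi\|_2^2\lesssim\rho ,\tag{12}$$

with norms taken over $n\ge0$. Let $m$ be the maximum of $c$ and of all $|y_n|,|v_n|$ for $n\ge0$, $t\le T$. Define

$$Q=\tfrac14\sum_{n\ge0}\big[(v_n-\sigma_n)^2+(v_{n+1}-\sigma_n)^2\big].$$

This quantity controls $\sum(v_n-v_{n+1})^2$ and $\sum(y_n-y_{n+1})^2$. Let $\bar Q=\max_{t\le T}Q$.

**Lemma 4.** *Assume (11). For the velocity shock,*

$$m\lesssim c^{7/8}\tau^{1/4},\qquad \bar Q+\int_0^T(\sigma_0-U)^2dt\lesssim c^2 .$$

*For the smooth step, $m\lesssim c\tau^{2/3}$ and $\bar Q\lesssim c^{5/2}\tau^{5/3}$.*

*Proof.* Put $\bar v_n=(v_n+v_{n+1})/2$ and $\gamma=F'-1-F$. Then $\gamma=O(y^2)$, and $\gamma=0$ for Toda. The third Toda integral is $\mathcal I=\sum_{n\ge0}\bar v_n\sigma_n+\frac16\sum_{n\ge1}v_n^3$. From (1),

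$$\dot{\mathcal I}=\tfrac12(\sigma_0^2+U^2+U^2\sigma_0)+\sum_{n\ge0}\bar v_n\gamma(y_n)\dot y_n .$$

Replacing $\bar v_n$ by $\sigma_n$ in the last sum costs $O(m^2Q)$. What remains is the time derivative of a sum of terms $O(y_n^4)$. By (12), $\sum y_n^4\lesssim m\rho$. Moreover, $\sigma^2/2-V=y^3/3+O(y^4)$, so

$$Q=E-\mathcal I+\tfrac14U^2+S+O(m\rho),\qquad S=\tfrac13\sum_{n\ge0}y_n^3+\tfrac16\sum_{n\ge1}v_n^3 .$$

Since $S(0)\lesssim m\rho$, it follows that

$$Q(t)+\tfrac12\int_0^t(\sigma_0-U)^2=Q(0)+S(t)-\tfrac12U^2\int_0^t\sigma_0+O(m\rho+m^2T\bar Q).\tag{13}$$

Let $j=\lceil t\rceil$, and expand the cubes about $U$ for $n<j$ and about $0$ for $n\ge j$. By (12),

$$S=\tfrac12jU^3+U^2\sum_{0\le n<j}(y_n-U)+\tfrac12U^2\sum_{1\le n<j}(v_n-U)+O(m\rho).$$

By (9),

$$\sum_{0\le n<j}y_n=u_0-u_j=Ut+O(c^2T),\qquad \sum_{1\le n<j}v_n=\int_0^t\sigma_0+O(c^2T).$$

Hence $S=\frac12U^2\int_0^t\sigma_0+O(m\rho)$, and the cubic terms in (13) cancel.

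If $m^2T$ is below a small absolute constant, (13) gives

$$\bar Q+\int_0^T(\sigma_0-U)^2\lesssim Q(0)+m\rho .$$

Apply $\|a\|_\infty^2\le2\|a\|_2\|(a_{n+1}-a_n)\|_2$ to the sequences in (12). We obtain $m^4\lesssim\rho Q(0)+m\rho^2$, so

$$m\lesssim(\rho Q(0))^{1/4}+\rho^{2/3}.$$

Now $Q(0)\lesssim c^2$ for the velocity shock and $Q(0)\lesssim c^{5/2}$ for the smooth step. This gives the stated bounds. They imply $m^2T\lesssim c^{1/4}\tau^{3/2}\le\epsilon^{3/2}$ and $m^2T\lesssim c^{1/2}\tau^{7/3}\le c^{1/9}$, respectively. The smallness assumption is therefore justified by a continuity argument, applied to the running maxima on $[0,t]$. ∎

### B. Comparison of Toda and granular DSWs

**Theorem 2.** *Assume (11), and start the granular and Toda chains from the same state. Let $t\le T$ and $x,n\ge t-KcT$.*

*(a) For the velocity shock and any $0<\vartheta\le1$, with $h=\vartheta c^{-1/2}$,*

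$$|W^{\rm gr}-W^{\rm Toda}|(x,t)\le Cc^5T^3,\qquad |\Lambda_h*(y^{\rm gr}-y^{\rm Toda})|(x,t)\le Cc\,\frac{c^5T^3}{\vartheta^2}.$$

*(b) For the smooth step,*

$$|y_n^{\rm gr}(t)-y_n^{\rm Toda}(t)|\le Cc\,(c^{13}T^8)^{1/5}.$$

The error in (b) is $o(c)$ for $T\ll c^{-13/8}$. In (a), for $T\ll c^{-5/3}$, the choice $\vartheta=(c^5T^3)^{1/4}$ gives an error $o(c)$ after averaging over a vanishing fraction of a wavelength. For $K\ge2$ the region includes the whole predicted core, and no phase shift is applied.

*Proof.* Fix $(x,t)$. Let $\Phi(r,z)$ be the value of $W(x,t)$ for the Toda solution that has state $z$ at time $r$. This is a $C^1$ function on $[0,t]\times X$, and it is constant along Toda trajectories.

Let $z(r)$ be the granular solution and $g=F_{\rm gr}-F_{\rm Toda}=O(y^3)$. The two vector fields differ by $f(r)$, which has zero strain components and velocity components $g(y_{n-1})-g(y_n)$. Thus

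$$W^{\rm gr}(x,t)-W^{\rm Toda}(x,t)=\int_0^tD_z\Phi(r,z(r))f(r)\,dr,\qquad \|f\|_2\lesssim m^2\bar Q^{1/2}.\tag{14}$$

Fix $r$ with $f\neq0$, and let $|\lambda|\le\lambda_0=\rho^{1/2}/\|f\|_2$. By (12), the state $z(r)+\lambda f$ satisfies the hypothesis of Lemma 1 for the Toda lattice. Lemma 2 then gives

$$\Phi(r,z(r)+\lambda f)=W^0_\lambda(x,t)+O(c^3T^2),$$

where $W^0_\lambda$ is affine in $\lambda$. The perturbation changes $W_t$ by $\lambda\,\Lambda*g(y)$. By (6), the slope of $W^0_\lambda$ is therefore

$$\frac12\int_{x-(t-r)}^{x+(t-r)}\omega*\Lambda*g(y)\,dx'=O(m\rho).$$

By Lemma 3, the remainder $\Phi-W^0_\lambda$ is convex in $\lambda$. A convex function bounded in absolute value by $B$ on $[-\lambda_0,\lambda_0]$ has derivative at most $2B/\lambda_0$ in absolute value at $0$. Hence

$$|D_z\Phi\,f|\lesssim T\rho^{1/2}\|f\|_2+m\rho .$$

Substitution in (14) yields

$$|W^{\rm gr}-W^{\rm Toda}|\lesssim T^2\rho^{1/2}m^2\bar Q^{1/2}+m\tau^2 .$$

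By Lemma 4, the right side is $O(c^{1/2}\tau^3)=O(c^5T^3)$ for the velocity shock. With (5), this proves (a).

For the smooth step the right side is $O(c\tau^{14/3})$. Lemma 4 applies to both chains. For $1\le h\le\ell$, each strain therefore differs from its $\Lambda_h$-average by $O(h^{1/2}c^{5/4}\tau^{5/6})$. Thus

$$|y_n^{\rm gr}-y_n^{\rm Toda}|\lesssim c\tau^{14/3}h^{-2}+h^{1/2}c^{5/4}\tau^{5/6}.$$

The choice $h=c^{-1/10}\tau^{23/15}$ gives $c(c\tau^8)^{1/5}$, which is (b). ∎

### C. The trailing edge mean

In [4], the trailing edge mean is measured by averaging the strain next to the piston in time. Fix a smooth $\theta\ge0$, compactly supported in $(0,1)$, with integral one. Write $\langle q\rangle=T^{-1}\int\theta(t/T)q(t)\,dt$.

**Theorem 3.** *For the granular velocity shock, under (11),*

$$\langle\sigma_0\rangle=2c+c^2-\tfrac43c^3+O(c^{13/4}),\qquad \langle y_0\rangle=2c-c^2+2c^3+O(c^{13/4}).$$

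The Toda prediction is $2\log(1+c)=2c-c^2+\frac23c^3+\cdots$, and the classical shock has $\bar y=2c-c^2+\frac{23}{12}c^3+\cdots$. The true mean differs from both. Through third order it equals $\frac12[(1+5c)^{4/5}-1]$, the value given by the simple-wave relation postulated in DSW fitting [7]. For small $c$, this proves the ordering of the means seen in [4].

*Proof.* Let $a=\theta((x+t)/T)$ and $a'=\partial_xa=\partial_ta$. The local energy balance is $\dot e_n=J_n-J_{n+1}$, where

$$e_n=\tfrac14(v_n^2+v_{n+1}^2)+V(y_n),\qquad J_n=\tfrac12v_n(\sigma_{n-1}+\sigma_n).$$

Test the difference of the two equations in (1), and then the energy balance, against $a$ on $n\ge0$. Since $\partial_x^ka=O(T^{-k})$, summation by parts gives

$$T(\langle\sigma_0\rangle-U)+\int\sum_{n\ge0}a'_{n+1/2}N(y_n)\,dt=O(m^2),$$

$$TU\langle\sigma_0\rangle+\int\sum_{n\ge0}a'_{n+1/2}(e_n+\sigma_n\bar v_n)\,dt=O(m^2).$$

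By Lemma 4, $m^2\lesssim c^{13/4}T$. Subtract one quarter of the second identity from the first. With $w_n=\bar v_n-\sigma_n$, the quadratic terms in $y$ cancel:

$$N-\tfrac14(e+\sigma\bar v)=-\tfrac7{12}y^3-\tfrac12\sigma w+O(w^2+\dot y^2+y^4).$$

Next replace $y^3$ by $U^3\chi$ and $\sigma w$ by $U\chi w$. By (12) and Lemma 4, the total error, summed over $n\le T$, is at most a constant times

$$\bar Q+m\rho+c^2(T\rho)^{1/2}+(\bar Q\rho)^{1/2}\lesssim c^{13/4}T .$$

With $\psi=a'\chi$, we arrive at

$$T\big[(1-\tfrac U4)\langle\sigma_0\rangle-U\big]=\int\sum_{n\ge0}\psi_{n+1/2}\big(\tfrac7{12}U^3+\tfrac12Uw_n\big)dt+O(c^{13/4}T).\tag{15}$$

All double integrals below are over $x,t\ge0$. We have

$$\iint\psi=\int_0^\infty[a(t,t)-a(0,t)]\,dt+O(cT)=-T/2+O(cT).$$

The derivative $\psi_x$ is $O(T^{-2})$, except on the $O(\ell)$ sites where $\chi$ varies, where it is $O(1/(T\ell))$. By (4), (6) and (12), replacing the sum by an integral therefore gives

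$$\int\sum\psi_{n+1/2}w_n\,dt=(U-P)\iint\psi-\iint\psi\,(\partial_t+\partial_x)Z_t+O(c),$$

with $Z$ as in the proof of Theorem 1.

The function $\psi$ vanishes near $t=0$, and $(\partial_t+\partial_x)\psi=2a''\chi$. Two integrations by parts give

$$\iint\psi\,(\partial_t+\partial_x)Z_t=2\iint\partial_t(a''\chi)Z+\int a''(0,t)Z(0,t)\,dt .$$

Both weights on the right have $L^1$ norm $O(1/T)$, and $Z=O(c^3T^2)$ on their supports by Theorem 1. This term is thus $O(c^3T)$.

Since $U-P=-U^2/4+O(c^3)$, equation (15) becomes

$$(1-\tfrac U4)\langle\sigma_0\rangle=U-\tfrac12\big(\tfrac7{12}-\tfrac18\big)U^3+O(c^{13/4}).$$

Hence $\langle\sigma_0\rangle=U+U^2/4-U^3/6+O(c^{13/4})$, which is the first claim.

By Lemma 4, $\langle(\sigma_0-U)^2\rangle\lesssim c^2/T\le c^{7/2}$. Therefore $\langle y_0\rangle=F^{-1}(\langle\sigma_0\rangle)+O(c^{7/2})$. The expansion $F^{-1}(\sigma)=\sigma-\sigma^2/2+2\sigma^3/3+O(\sigma^4)$ gives the second claim. ∎

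## V. Conclusions and future challenges

We have obtained error bounds for the granular DSW in two regimes beyond the logarithmic extension of the KdV time scale. For all later times, the relative energy is of order $c^3t$, the averaged front has width $O(ct)$, and the Toda mean strain is correct to second order. On polynomially long times, the Toda lattice also captures the crests and their phases, while its trailing edge mean is too small by $\frac43c^3$ to leading order.

Several questions remain. Theorem 1 does not identify the coefficients in the edge speeds, and our constants are not explicit. Theorem 2 compares the granular chain with the exact Toda solution, so passing to the Whitham formula of [4] would require Toda asymptotics that are uniform in $c$. For the velocity shock, our profile estimate still involves a short spatial average. Finally, the exponents $5/3$ and $13/8$ are unlikely to be optimal. DSW fitting suggests that the granular and Toda speeds differ by order $c^2$, which would separate their phases only at times of order $c^{-5/2}$.
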